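# A short proof that $\pi_4(\mathbb S^3)\simeq\mathbb Z/2\mathbb Z$ in homotopy type theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short constructive proof of Brunerie's theorem that $\pi_4(\mathbb S^3)\simeq\mathbb Z/2\mathbb Z$ in homotopy type theory, assuming only results of the HoTT book and the Blakers–Massey theorem. The main observation is that, for $K=\|\mathbb S^2\|_2$, the fiber of the folding map $K\vee K\to K$ is a $2$-sphere. This provides generators of $\pi_3(\mathbb S^2\vee\mathbb S^2)$, and the kernel of the suspension map $\pi_3(\mathbb S^2)\to\pi_4(\mathbb S^3)$ is then found by solving two linear equations. The proof uses no cohomology, no Whitehead products, no Hopf invariant and no formula for the Hopf map. It does not use James's description of the loop space of a suspension either.

**Keywords:** homotopy type theory, homotopy groups of spheres, wedge sum, constructive mathematics

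## Introduction

This paper is devoted to a short proof, in homotopy type theory, of the following result.

**Theorem 1.** *The group $\pi_4(\mathbb S^3)$ is isomorphic to $\mathbb Z/2\mathbb Z$ and is generated by the suspension of the Hopf map. Moreover, $\pi_{n+1}(\mathbb S^n)\simeq\mathbb Z/2\mathbb Z$ for all $n\ge3$.*

The classical theorem dates from the 1930s [Fre38]. Its first proof in homotopy type theory is due to Brunerie [Bru16] and has two halves. The first half uses the James construction to show that $\pi_4(\mathbb S^3)$ is the quotient of $\pi_3(\mathbb S^2)\simeq\mathbb Z$ by a Whitehead product. The second half uses cohomology rings and the Gysin sequence to show that this Whitehead product is $\pm2$.

Ljungström and Mörtberg [LM23] shortened the first half and replaced the second by a direct calculation with maps out of $\mathbb S^1*\mathbb S^1$. Cagne [Cag26] recently gave another replacement for the second half, based on the James–Hopf map. Ljungström and Wärn [LW25] showed that $\pi_4(\mathbb S^3)$ is nontrivial using Steenrod squares. The argument below replaces both halves, and it never evaluates an invariant on an explicit map.

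**Content of the paper.** Section 1 lists the results that we assume and draws one consequence of the Blakers–Massey theorem. In section 2 we show that the difference of the two canonical maps $\mathbb S^2\to K\vee K$ induces an isomorphism on $\pi_3$. A symmetry of $K\vee K$ then shows that a map of degree $-1$ acts trivially on $\pi_3(\mathbb S^2)$.

In section 3 we consider the kernel $N$ of $\pi_3(\mathbb S^2\vee\mathbb S^2)\to\pi_3(\mathbb S^2\times\mathbb S^2)$, and we deduce that the folding map sends $N$ onto the even elements of $\pi_3(\mathbb S^2)$. In section 4 we identify the image of $N$ with the kernel of the suspension map, which proves the theorem.

**Origin of the ideas.** The plan of finding the kernel of the suspension map from the Blakers–Massey theorem and the pushout $J$ of section 4 is Brunerie's. That pushout is the second stage of the construction of James [Jam55]. Working directly with $\|J\|_3$ is an idea of [LM23, section 4], where this type is proved equivalent to $\Omega\|\mathbb S^3\|_4$. We need only a map in one direction, which we construct in proposition 4.1.

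In classical topology, propositions 2.2, 3.1 and 3.2 follow from the known description of $\pi_3$ of a wedge of $2$-spheres [Whi50, Hil55]. The description of the fiber of a folding map is classical too. What is new, to our knowledge, is the use of $K\vee K$ to obtain these propositions without calculation, and the resulting proof of theorem 1.

## 1 Preliminaries

### 1.1 Notation

We work in the type theory of [Uni13], without excluded middle or choice. A map is *$n$-connected* if its fibers are $n$-connected, and *simply connected* means $1$-connected. Basepoints are written $\star$. The pushout $A\sqcup^CB$ has constructors $\mathsf{inl}$, $\mathsf{inr}$ and $\mathsf{push}$. For pointed types $A$ and $B$ we use the maps

$$i^\vee:A\vee B\to A\times B,\qquad \nabla:A\vee A\to A,\qquad \varphi:A\to\Omega\Sigma A.$$

The first is the inclusion of the two axes. The second, the *folding map*, is the identity on each summand. The third is given by $\varphi(a):=\mathsf{merid}(a)\cdot\mathsf{merid}(\star)^{-1}$.

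A pointed map $f$ induces homomorphisms $f_*$ on homotopy groups. We write $f\sim g$ when $f$ and $g$ are merely equal as pointed maps, in which case $f_*=g_*$. When the goal is a mere proposition, we use witnesses of mere existence without comment.

The type of pointed maps $\mathbb S^2\to Y$ is naturally equivalent to $\Omega^2Y$ [Uni13, section 6.5]. Such a map $f$ therefore has a class $[f]:\pi_2(Y)$. We have $[g\circ f]=g_*[f]$, and $[f]=[f']$ if and only if $f\sim f'$.

### 1.2 Standard results

We assume the following results. The numbers in (A)–(F) refer to [Uni13].

**(A) Homotopy groups** (sections 8.4 and 8.8). A pointed map $A\to B$ with fiber $F$ has a long exact sequence
$$\cdots\to\pi_{k+1}(B)\to\pi_k(F)\to\pi_k(A)\to\pi_k(B)\to\cdots.$$
An $n$-connected map is bijective on $\pi_k$ for $k\le n$ and surjective on $\pi_{n+1}$. A pointed map between connected $1$-types which is bijective on $\pi_1$ is an equivalence.

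**(B) Connected maps** (section 7.5). A map $f:A\to B$ is $n$-connected if and only if, for every family $P$ of $n$-types over $B$, every section of $P\circ f$ extends up to homotopy to a section of $P$. Such maps are closed under composition and induce equivalences on $n$-truncations. The map $|-|:A\to\|A\|_n$ is $n$-connected.

**(C) Pushouts** (lemmas 6.8.2 and 8.5.3, exercise 2.12). Pushout squares satisfy the pasting law. They also satisfy the flattening lemma: the total space of a family over $A\sqcup^CB$ is the pushout of the total spaces of its restrictions to $A$, $C$ and $B$.

**(D) Wedge connectivity** (lemma 8.6.2, combined with (B)). If $A$ and $B$ are pointed and simply connected, then $i^\vee$ is $2$-connected. Hence $A\vee B$ is simply connected and $\pi_2(A\vee B)\simeq\pi_2(A)\times\pi_2(B)$.

**(E) Spheres** (sections 8.1, 8.2, 8.5 and 8.6). The sphere $\mathbb S^n$ is $(n-1)$-connected and $\Omega\mathbb S^1\simeq\mathbb Z$. The groups $\pi_2(\mathbb S^2)$ and $\pi_3(\mathbb S^2)$ are infinite cyclic, generated respectively by $i_2:=[\mathsf{id}]$ and by the class $\eta$ of the Hopf map.

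**(F) Freudenthal suspension theorem** (theorem 8.6.4). If $A$ is pointed and $n$-connected, with $n\ge0$, then $\varphi:A\to\Omega\Sigma A$ is $2n$-connected.

**(G) Blakers–Massey theorem** [HFLL16]. If $f:C\to A$ is $k$-connected and $g:C\to B$ is $l$-connected, with $k,l\ge0$, then the map
$$C\to\sum_{a:A}\sum_{b:B}\big(\mathsf{inl}(a)=_{A\sqcup^CB}\mathsf{inr}(b)\big),\qquad c\mapsto(f(c),g(c),\mathsf{push}(c))$$
is $(k+l)$-connected.

By (E) and (F), the group $\pi_4(\mathbb S^3)$ is a quotient of $\mathbb Z$. The task is to find which one.

### 1.3 Simply connected types

The first proposition relieves us from checking coherences at basepoints.

**Proposition 1.1.** *Let $Y$ be pointed and simply connected. Two pointed maps $f,g:A\to Y$ with homotopic underlying functions satisfy $f\sim g$. The same holds for two pointed maps $f,g:A\vee B\to Y$ which are homotopic on each summand.*

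*Proof.* The identity types of $Y$ are connected, so any two parallel paths in $Y$ are merely equal. One such equality is all that is needed to make a homotopy pointed, or to glue two homotopies over a wedge. ∎

The second proposition is our only use of (G).

**Proposition 1.2.** *Let $f:C\to A$ and $g:C\to B$ be pointed maps between simply connected types, and assume that $f$ is $2$-connected. Then $\mathsf{inr}:B\to A\sqcup^CB$ is $2$-connected, and on $\pi_3$ we have*
$$\operatorname{Ker}(\mathsf{inr}_*)=g_*(\operatorname{Ker}f_*).$$

*Proof.* For the first claim we use (B). Take a family $P$ of $2$-types over the pushout and a section $s$ of $P\circ\mathsf{inr}$. Transporting $s(g(c))$ along $\mathsf{push}(c)^{-1}$ gives a section of $P\circ\mathsf{inl}\circ f$, which extends along $f$. By pushout induction, this extension and $s$ glue to a section of $P$ extending $s$.

For the second claim, we may assume by path induction that $A$ and $B$ are pointed by $f(\star)$ and $g(\star)$. Let $F$ be the fiber of $f$ over $\star$ and let $G$ be the fiber of $\mathsf{inr}$ over $\mathsf{inl}(\star)$. Consider the pointed map
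$$
\begin{aligned}
h&:F\to G,\\
h(c,p)&:=\big(g(c),\ \mathsf{push}(c)^{-1}\cdot\mathsf{ap}_{\mathsf{inl}}(p)\big).
\end{aligned}
$$
The map in (G) is a map over $A$. Up to reversal of paths, $h$ is the map that it induces between the fibers over $\star:A$, so every fiber of $h$ is a fiber of the map in (G).

The map $g$ is $0$-connected, since each fiber $\sum_{c:C}(g(c)=b)$ is a sum of connected types over a connected type. Hence $h$ is $2$-connected by (G), and so it is surjective on $\pi_3$. Using $\mathsf{fst}\circ h=g\circ\mathsf{fst}$ and the long exact sequences of $\mathsf{inr}$ and $f$, we obtain
$$\operatorname{Ker}(\mathsf{inr}_*)=\mathsf{fst}_*(\pi_3(G))=g_*\big(\mathsf{fst}_*(\pi_3(F))\big)=g_*(\operatorname{Ker}f_*).\qquad∎$$

## 2 The wedge of two Eilenberg–MacLane spaces

Let $K:=\|\mathbb S^2\|_2$ and let $t:\mathbb S^2\to K$ be the truncation map. The group $\pi_2(K)$ is infinite cyclic, generated by $[t]$, and the other homotopy groups of $K$ are trivial. Thus $\Omega K$ is a connected $1$-type with fundamental group $\mathbb Z$. By (A), sending $\mathsf{loop}$ to a generator gives an equivalence $\mathbb S^1\simeq\Omega K$.

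Inversion and composition of $2$-dimensional loops give two pointed maps with the following classes:
$$
\begin{aligned}
r&:\mathbb S^2\to\mathbb S^2, & [r]&=-i_2,\\
d&:\mathbb S^2\to\mathbb S^2\vee\mathbb S^2, & [d]&=[\mathsf{inl}]-[\mathsf{inr}].
\end{aligned}
$$
We put $\delta:=(t\vee t)\circ d:\mathbb S^2\to K\vee K$. By (D), the group $\pi_2(K\vee K)$ is free abelian on $\alpha:=[\mathsf{inl}\circ t]$ and $\beta:=[\mathsf{inr}\circ t]$, and we have $[\delta]=\alpha-\beta$.

**Proposition 2.1.** *The map $\delta_*:\pi_3(\mathbb S^2)\to\pi_3(K\vee K)$ is an isomorphism.*

*Proof.* The fiber of $\nabla:K\vee K\to K$ is the total space of the family $z\mapsto(\nabla(z)=\star)$. Over each summand, this family has the contractible total space $\sum_{x:K}(x=\star)$. Over the point where the summands meet, it is $\Omega K$. By the flattening lemma, the fiber of $\nabla$ is therefore
$$\mathbf 1\sqcup^{\Omega K}\mathbf 1\simeq\Sigma\mathbb S^1=\mathbb S^2.$$
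As $\mathbb S^2$ is connected, we may assume that this equivalence is pointed. We get a fiber sequence
$$\mathbb S^2\xrightarrow{\ u\ }K\vee K\xrightarrow{\ \nabla\ }K.$$
The groups $\pi_4(K)$ and $\pi_3(K)$ are trivial, so $u_*$ is an isomorphism on $\pi_3$. In particular $\pi_3(K\vee K)\simeq\mathbb Z$.

We have $\nabla_*[u]=0$ and $\nabla_*\alpha=\nabla_*\beta=[t]$, so $[u]=k(\alpha-\beta)$ for some integer $k$. Hence $u\sim\delta\circ v$, where $v:\mathbb S^2\to\mathbb S^2$ has class $k\,i_2$. It follows that $\delta_*$ is surjective on $\pi_3$, and a surjective homomorphism between infinite cyclic groups is an isomorphism. ∎

**Proposition 2.2.** *We have $r_*\eta=\eta$ in $\pi_3(\mathbb S^2)$.*

*Proof.* The map $r$ is an equivalence, because $[r\circ r]=i_2$. Let $\theta$ be the pointed self-equivalence of $K\vee K$ which first applies $\mathsf{id}\vee\|r\|_2$ and then exchanges the two summands.

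On $\pi_2(K\vee K)$ it acts as a quarter turn, $\alpha\mapsto\beta$ and $\beta\mapsto-\alpha$, so its square acts as $-1$. This gives $[\theta\circ\theta\circ\delta]=-[\delta]=[\delta\circ r]$, that is,
$$\theta\circ\theta\circ\delta\sim\delta\circ r.$$
On $\pi_3(K\vee K)\simeq\mathbb Z$ it acts as $\pm1$, so its square acts as the identity. Therefore $\delta_*\eta=\delta_*(r_*\eta)$, and $\delta_*$ is injective by proposition 2.1. ∎

## 3 The wedge of two spheres

We now pass from $K\vee K$ to $\mathbb S^2\vee\mathbb S^2$. This is where the number $2$ appears.

**Proposition 3.1.** *The group $\pi_3(\mathbb S^2\vee\mathbb S^2)$ is generated by $\mathsf{inl}_*\eta$, $\mathsf{inr}_*\eta$ and $d_*\eta$.*

*Proof.* For a pointed simply connected type $Y$, consider the diagram
$$
\begin{array}{ccccc}
\mathbf 1&\longrightarrow&\mathbb S^2&\xrightarrow{\quad t\quad}&K\\
\downarrow&&\downarrow&&\downarrow\\
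Y&\longrightarrow&\mathbb S^2\vee Y&\xrightarrow{\ t\vee\mathsf{id}\ }&K\vee Y.
\end{array}
$$
The left square and the outer rectangle are pushouts, hence so is the right square. The map $t$ is $2$-connected and is zero on $\pi_3$. By proposition 1.2, the kernel of $(t\vee\mathsf{id})_*$ on $\pi_3$ is generated by $\mathsf{inl}_*\eta$.

We apply this fact and its mirror image to the two factors of $t\vee t$,
$$\mathbb S^2\vee\mathbb S^2\xrightarrow{\ t\vee\mathsf{id}\ }K\vee\mathbb S^2\xrightarrow{\ \mathsf{id}\vee t\ }K\vee K.$$
On $\pi_3$, the kernel of the first is generated by $\mathsf{inl}_*\eta$, and the kernel of the second is generated by the image of $\mathsf{inr}_*\eta$ under the first. So the kernel of $(t\vee t)_*$ is generated by $\mathsf{inl}_*\eta$ and $\mathsf{inr}_*\eta$. Finally, $(t\vee t)_*$ sends $d_*\eta$ to a generator of $\pi_3(K\vee K)$ by proposition 2.1. ∎

Let $N$ be the kernel of $i^\vee_*:\pi_3(\mathbb S^2\vee\mathbb S^2)\to\pi_3(\mathbb S^2\times\mathbb S^2)$.

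**Proposition 3.2.** *The subgroup $\nabla_*(N)$ of $\pi_3(\mathbb S^2)$ is generated by $2\eta$.*

*Proof.* Let $p_1,p_2:\mathbb S^2\vee\mathbb S^2\to\mathbb S^2$ be the two components of $i^\vee$, so that $N$ is the intersection of the kernels of $p_{1*}$ and $p_{2*}$. A pointed map $\mathbb S^2\to\mathbb S^2$ is determined up to $\sim$ by its class in $\pi_2(\mathbb S^2)$. Since $[d]=[\mathsf{inl}]-[\mathsf{inr}]$, we get the following table of composites, in which $0$ is the constant map:
$$
\begin{array}{c|ccc}
\circ&\mathsf{inl}&\mathsf{inr}&d\\ \hline
p_1&\mathsf{id}&0&\mathsf{id}\\
p_2&0&\mathsf{id}&r\\
\nabla&\mathsf{id}&\mathsf{id}&0
\end{array}
$$
By proposition 3.1, every element of $\pi_3(\mathbb S^2\vee\mathbb S^2)$ has the form
$$w=a\,\mathsf{inl}_*\eta+b\,\mathsf{inr}_*\eta+c\,d_*\eta$$
with $a,b,c:\mathbb Z$. The table and proposition 2.2 give
$$p_{1*}w=(a+c)\eta,\qquad p_{2*}w=(b+c)\eta,\qquad\nabla_*w=(a+b)\eta.$$
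Thus $w$ lies in $N$ exactly when $a=b=-c$, and then $\nabla_*w=-2c\,\eta$. As $c$ is arbitrary, the result follows. ∎

## 4 The kernel of the suspension map

It remains to show that $\nabla_*(N)$ is the kernel of $\varphi_*:\pi_3(\mathbb S^2)\to\pi_3(\Omega\mathbb S^3)$. We compare $\varphi$ with a map whose kernel is known. Let $J$ be the pushout of the span
$$\mathbb S^2\times\mathbb S^2\xleftarrow{\ i^\vee\ }\mathbb S^2\vee\mathbb S^2\xrightarrow{\ \nabla\ }\mathbb S^2,$$
let $X:=\|J\|_3$, and define
$$
\begin{aligned}
e&:\mathbb S^2\to X, &\qquad m&:\mathbb S^2\times\mathbb S^2\to X,\\
e(x)&:=|\mathsf{inr}(x)|, & m(x,y)&:=|\mathsf{inl}(x,y)|.
\end{aligned}
$$
We point $X$ by $e(\star)$. The constructor $\mathsf{push}$ gives paths $m(x,\star)=e(x)$ and $m(\star,y)=e(y)$.

By (D), proposition 1.2 applies to the span above. Since $J\to X$ is $3$-connected, the map $e$ is $2$-connected, so $X$ is simply connected. For the same reason, on $\pi_3$ we have
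$$\operatorname{Ker}(e_*)=\nabla_*(N).\tag{$*$}$$

**Proposition 4.1.** *There is a pointed map $T:\Omega\mathbb S^3\to X$ such that $T\circ\varphi\sim e$.*

*Proof.* For $z:X$, consider the type
$$P(z):=\sum_{h:\mathbb S^2\to X}(h(\star)=z).$$
It is equivalent to $\Omega^2(X,z)$, which is a $1$-type because $X$ is a $3$-type. For every $y:\mathbb S^2$, the function $m(-,y)$ and the path $m(\star,y)=e(y)$ form an element of $P(e(y))$. As $e$ is $2$-connected, this section extends over $X$ by (B). We obtain functions $h_z:\mathbb S^2\to X$, for $z:X$, with $h_z(\star)=z$ and $h_{e(y)}=m(-,y)$.

For $x:\mathbb S^2$, define $\mu_x:X\to X$ by $\mu_x(z):=h_z(x)$. Then
$$\mu_\star=\mathsf{id}_X\qquad\text{and}\qquad\mu_x(e(\star))=m(x,\star)=e(x).$$
Being an equivalence is a mere proposition and $\mathbb S^2$ is connected, so every $\mu_x$ is an equivalence. By univalence we can define a family of types over $\mathbb S^3=\Sigma\mathbb S^2$:
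$$
\begin{aligned}
H&:\mathbb S^3\to\mathsf{Type},\\
H(\mathsf{north})&:=X,\\
H(\mathsf{south})&:=X,\\
\mathsf{ap}_H(\mathsf{merid}(x))&:=\mathsf{ua}(\mu_x).
\end{aligned}
$$
Put $T(p):=\mathsf{transport}^H(p,e(\star))$. This map is pointed, and for every $x:\mathbb S^2$ we have
$$T(\varphi(x))=\mu_\star^{-1}\big(\mu_x(e(\star))\big)=e(x).$$
Proposition 1.1 now gives $T\circ\varphi\sim e$. ∎

**Proposition 4.2.** *The kernel of $\varphi_*:\pi_3(\mathbb S^2)\to\pi_3(\Omega\mathbb S^3)$ is $\nabla_*(N)$.*

*Proof.* By proposition 4.1 and $(*)$, we have $\operatorname{Ker}(\varphi_*)\subseteq\operatorname{Ker}(e_*)=\nabla_*(N)$.

For the other inclusion, define $\psi:\mathbb S^2\times\mathbb S^2\to\Omega\mathbb S^3$ by $\psi(x,y):=\varphi(x)\cdot\varphi(y)$. Since $\varphi(\star)$ is equal to the constant path, $\psi$ is pointed, and the maps $\psi\circ i^\vee$ and $\varphi\circ\nabla$ are homotopic on each summand. The type $\Omega\mathbb S^3$ is simply connected, so $\psi\circ i^\vee\sim\varphi\circ\nabla$ by proposition 1.1. For $w$ in $N$ we get $\varphi_*(\nabla_*w)=\psi_*(i^\vee_*w)=0$. ∎

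Theorem 1 now follows.

**Corollary 4.3.** *For all $n\ge3$ we have $\pi_{n+1}(\mathbb S^n)\simeq\mathbb Z/2\mathbb Z$, with generator the iterated suspension of $\eta$.*

*Proof.* By (F), the map $\varphi:\mathbb S^n\to\Omega\mathbb S^{n+1}$ is $(2n-2)$-connected for $n\ge1$. For $n=2$, this shows that the homomorphism
$$\mathbb Z\to\pi_3(\Omega\mathbb S^3)\simeq\pi_4(\mathbb S^3),\qquad k\mapsto\varphi_*(k\eta)$$
is surjective. Its kernel is $2\mathbb Z$ by propositions 4.2 and 3.2, so it induces an isomorphism $\mathbb Z/2\mathbb Z\simeq\pi_4(\mathbb S^3)$.

For $n\ge3$ we have $n+1\le2n-2$, so $\varphi$ induces an isomorphism $\pi_{n+1}(\mathbb S^n)\simeq\pi_{n+2}(\mathbb S^{n+1})$. The general case follows by induction on $n$. ∎

## Conclusion

We have derived theorem 1 constructively from the standard results (A)–(G). The isomorphism is given by an explicit map, and mere existence is used only to verify its properties.

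**Comparison with earlier proofs.** The proofs of [Bru16], [LM23] and [Cag26] also rest on (A)–(G), and each needs three further ingredients.

1. An identification of $\Omega\mathbb S^3$ with the James construction, at least after $3$-truncation. Here it is replaced by the single map $T$, for which no inverse is constructed.
2. A presentation of $\mathbb S^2\times\mathbb S^2$ as the cofiber of a Whitehead map $\mathbb S^1*\mathbb S^1\to\mathbb S^2\vee\mathbb S^2$. Here we use the subgroup $N$, and we only need to know that $i^\vee$ is $2$-connected.
3. An evaluation of the Whitehead product. This is done with cohomology rings and the Gysin sequence in [Bru16], by following an explicit representative through the Hopf fibration in [LM23], and with the James–Hopf map and cup products on the torus in [Cag26]. Here it is replaced by sections 2 and 3, where maps out of $\mathbb S^2$ are compared by their classes in $\pi_2$.

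As a result, no path between paths has to be computed by hand. The only property of $\eta$ that we use is that it generates the infinite cyclic group $\pi_3(\mathbb S^2)$.

**Future work.** The proof has not been checked in a proof assistant, and formalizing it is the natural next step. Together with [Bru16, corollary 3.4.5], it shows that Brunerie's number has absolute value $2$. It does not address the separate problem of obtaining that value by normalizing the original definition.
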